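\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Gc}{\mathcal G}
\newcommand{\SP}{\#\mathrm P}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Inv}{Inv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The characteristic function of Gaussian stochastic volatility models:
a complexity dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When volatility is an affine function of a fractional Gaussian process, the
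characteristic function of the log-price is given by a Fredholm determinant
formula. Nothing comparable is known for the rough Bergomi model or for rough
polynomial volatility. We prove that these models admit no efficiently
computable formula unless $\mathrm{FP}=\SP$. Fix a rational Hurst index
$H\neq1/2$, a correlation in $(-1,1)$, a maturity, and an analytic volatility
function whose square is not quadratic. Then computing $k$ digits of the
Fourier--Laplace transform of the log-price, or of a European put, from a
forward variance curve with $n$ buckets is $\SP$-hard. This holds even for
curves in an arbitrarily narrow band. For the fractional Stein--Stein model we
solve both problems in time polynomial in $n$ and $k$. Among entire volatility
functions, Stein--Stein is therefore exactly the tractable case. The hardness
proof braids dates in the complex plane and uses the monodromy of the fractional
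covariance to encode the permanent.
\end{abstract}

\section{Introduction}

A stochastic volatility model is far easier to use when the characteristic
function of its log-price is explicit. Option prices then follow by Fourier
inversion, to any desired accuracy, and calibration becomes routine. Such a
formula has been found for some models. For others it has been sought without
success, and one would like to know whether the search is bound to fail. This
paper answers that question, in terms of computational complexity, for
volatilities that are entire functions of a fractional Gaussian process.

\subsection*{From Stein--Stein to rough Bergomi}

The classical solvable models are those of \citet{SS}, \citet{SZ} and
\citet{Heston}, all of them Markovian. The evidence for rough volatility in
\citet{GJR} drew attention to models driven by a fractional kernel. Two of these
remain solvable. For the rough Heston model, \citet{ER} express the
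characteristic function through a fractional Riccati equation. For volatility
that is itself Gaussian, \citet{AJ} expresses it through a Fredholm determinant,
and leaves open its high-order evaluation for singular kernels. \citet{AJG}
settle the choice of complex square root in that formula.

The rough Bergomi model of \citet{BFG} and the Gaussian polynomial models of
\citet{AIL} apply a nonlinear function to the same Gaussian process. They are
priced by simulation or quantization. Transform formulas for nonlinear
volatility have been obtained through infinite-dimensional Riccati equations,
for one Ornstein--Uhlenbeck factor by \citet{ALL} and for signature models by
\citet{AGe} and \citet{AAS}. These have not led to a counterpart of the
determinant formula for the fractional kernel.

To rule out a formula, one must say what a formula is. We ask only that it
deliver $k$ digits in time polynomial in $k$ and in the size of the market data.
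The obstruction will come from the permanent, whose computation for $0$--$1$
matrices is $\SP$-complete \citep{Val}. A polynomial-time algorithm for it would
give $\mathrm{FP}=\SP$, and in particular $\mathrm P=\mathrm{NP}$. Hardness of
pricing is known for path-dependent options \citep{CJS} and for compound options
\citep{BP}, where the difficulty is written into the contract. We know of no
earlier hardness result for a vanilla option in a fixed, standard
continuous-time model.

\subsection*{The model and main results}

Let $(W,W^\perp)$ be a planar Brownian motion and $B=\rho W+\bar\rho W^\perp$,
where $\bar\rho=\sqrt{1-\rho^2}$. We study
\begin{equation}\label{model}
dS_t=S_t\sqrt{\xi(t)}\,\sigma(t^H,X_t)\,dB_t,\qquad
X_t=\int_0^tK(t-y)\,dW_y,\qquad K(t)=\sqrt{2H}\,t^{H-1/2},
\end{equation}
with $S_0=1$. Throughout, $H\in(0,1)$ is rational and $\rho\in(-1,1)$. The
maturity is $1$. A maturity $T$ reduces to this case by self-similarity, with
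$\sigma(y)$ replaced by $\sqrt T\sigma(T^Hy)$.

\begin{definition}
A continuous function $\sigma:[0,1]\times\R\to\R$ is \emph{admissible} if
$\sigma(0,0)\neq0$, if $|\sigma(y)|\le Ce^{C|y|}$ for some $C$, and if $\sigma$
agrees with a convergent power series near the origin.
\end{definition}

The following choices are admissible.
\begin{itemize}
\item Fractional Stein--Stein: $\sigma(y)=\sigma_0+\nu y_2$, with $\sigma_0\ne0$.
\item Rough Bergomi: $\sigma(y)=\exp(\eta y_2/2-\eta^2y_1^2/4)$.
\item Gaussian polynomial: $\sigma(y)=p(y_2)/\E[p(y_1X_1)^2]^{1/2}$, with $p$ a
polynomial and $p(0)\ne0$.
\end{itemize}
In the last two cases $\xi$ is the forward variance curve.

We fix $H$, $\rho$, an admissible $\sigma$ and a band
$0<\underline\xi<\overline\xi$. None of these is part of the input. The input
contains a precision $k$, written in unary, and rational numbers
$\xi_1,\dots,\xi_n\in[\underline\xi,\overline\xi]$. These define the curve
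$\xi(t)=\xi_i$ on $((i-1)/n,i/n]$. With $Y=\log S_1$ and
$\varphi(u)=\E[e^{uY}]$, we consider two problems.
\begin{itemize}
\item \textsc{Transform}: given a rational $\omega$ with $|\omega|\le k$, compute
$\varphi(\frac12+i\omega)$ within $2^{-k}$.
\item \textsc{Put}: given a rational log-strike $x$ with $|x|\le k$, compute
$P(x)=\E[(e^x-S_1)^+]$ within $2^{-k}$.
\end{itemize}
The two are polynomial-time equivalent (Proposition~\ref{P:put}). Their
complexity depends on $\sigma$ as follows.
\begin{itemize}
\item \textbf{Affine volatility.} In the fractional Stein--Stein model both
problems are solvable in polynomial time. This is Theorem~\ref{T:easy}.
\item \textbf{Nonlinear volatility.} If $H\ne1/2$ and $\partial_2^3(\sigma^2)$ is
not identically zero near the origin, both problems are $\SP$-hard. It is
already $\SP$-hard to compute $\E[\sqrt{S_1}]$. This is Theorem~\ref{T:hard},
our main result. It covers rough Bergomi for every $\eta\ne0$ and the
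polynomial models of every degree at least two.
\end{itemize}
For entire functions of $X_t$ these two cases are exhaustive
(Corollary~\ref{C:dich}).

The difficulty in the hardness proof is that the covariance of $X$ is fixed and
the curve lives on a line, so there is no evident place to store a matrix. We
store it in a braid. The transform determines certain moments of the variance
at chosen dates. These are analytic in the dates and can be continued
numerically to complex dates. When two dates turn once around each other, the
singular part $|t-t'|^{2H}$ of their covariance is multiplied by $e^{4\pi iH}$.
A bounded number of simultaneous moves is enough to imprint a sparse graph on
the covariance. The third derivative of $\sigma^2$ then counts perfect matchings.

Several of our tools are classical. Interpolation in counting reductions goes
back to \citet{Val2}. Continuation along a chain of discs is due to Weierstrass,
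and \citet{Tref} quantifies its loss of digits. Permanents are known to arise as
Gaussian inner products of polynomials \citep{AA}, and integrating an arbitrary
input polynomial is known to be hard \citep{BBDKV}. Our algorithm combines
sums of exponentials \citep{BM,AE,BB} with Riccati doubling \citep{And}. We have
not seen the monodromy of a covariance used in a reduction before.

The results concern high precision and curves with many buckets. They are
compatible with Monte Carlo pricing, whose cost is polynomial in $2^k$, and they
say nothing about a single flat curve. We do not settle nonlinear volatility at
$H=1/2$, the case $|\rho|=1$, or non-affine square roots of quadratics.

\subsection*{Notations}

Constants $C,c>0$ depend only on the fixed model and may change from line to
line. We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm and put $\alpha=H+1/2$.
We fix an even integer $b$ such that $Hb$ is an integer. Time is measured in bit
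operations, and reductions are deterministic polynomial-time Turing reductions.
A real number is \emph{computable} if $k$ of its digits can be produced in time
polynomial in $k$. Elementary functions, and $\Gamma$ at a fixed rational point,
can be evaluated in polynomial time \citep{BZ}.

For a complex symmetric matrix $\Gamma$, \emph{formal Gaussian variables}
$(\eta_v)$ with covariance $\Gamma$ are indeterminates equipped with the linear
functional $\mathsf E$ given by Wick's rule. That is,
$\mathsf E[\eta_{v_1}\cdots\eta_{v_D}]$ is the sum, over perfect pairings of
$\{1,\dots,D\}$, of the product of $\Gamma_{v_iv_j}$ over the pairs. The rule is
compatible with linear changes of variables.

\section{Affine volatility: a doubling approach}

In this section $\sigma(y)=\sigma_0+\nu y_2$. The log-price $Y$ lies in the sum
of the Wiener chaoses of order at most two, and $\|Y\|_2\le C$. On that space
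$\|F\|_p\le p\|F\|_2$ for $p\ge2$ \citep[Chapter 5]{Jan}.

\begin{theorem}\label{T:easy}
Let $\sigma_0\ne0$, $\nu$ and $\rho$ be computable. Then \textsc{Transform} is
solvable in polynomial time.
\end{theorem}

We compute the cumulants of $Y$ from a Markovian scheme with exponentially many
time steps. We then continue $\log\varphi$ from the origin to $\frac12+i\omega$.
The first lemma is standard.

\begin{lemma}\label{L:exp}
Given $L\ge1$, one can compute in time polynomial in $L$ rational numbers $c_i$
and $\lambda_i\ge0$, $i\le CL^2$, bounded by $2^{CL}$, such that
$K_L(t)=\sum_ic_ie^{-\lambda_it}$ satisfies $\|K-K_L\|_{L^2(0,1)}\le2^{-L}$.
\end{lemma}

\begin{proof}
For $H=1/2$ the kernel is constant. Otherwise
\[
\Gamma(1-\alpha)\,t^{\alpha-1}
=\int_\R\big(e^{-te^y}-\mathbf 1_{\alpha>1}\big)e^{(1-\alpha)y}\,dy .
\]
As an $L^2(0,1)$-valued function of $y$, the integrand is holomorphic on
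$|\Im y|\le1$, with norm at most $Ce^{-c|\Re y|}$. The trapezoidal rule with step
$\Delta$ therefore has error at most $Ce^{-2\pi/\Delta}$
\citep[Theorem 5.1]{TW}. Take $\Delta$ of order $1/L$, keep the nodes
$|y|\le CL$, and round.
\end{proof}

\begin{lemma}\label{L:cum}
The first $J$ cumulants of $Y$ can be computed within $2^{-k}$ in time polynomial
in $J$, $k$ and the size of the curve.
\end{lemma}

\begin{proof}
\emph{Step 1. Discretization.} Let $h=2^{-C_1L}/n$, with $C_1$ a large integer
constant. Put $e=(0,1,\dots,1)^\top$, $\beta=(\sigma_0,\nu c_1,\nu c_2,\dots)^\top$
and $\mathsf D=\operatorname{diag}(1,e^{-\lambda_1h},e^{-\lambda_2h},\dots)$.
Starting from $U_0=(1,0,\dots,0)^\top$, define
\[
U_{j+1}=\mathsf DU_j+e\,\Delta W_j,\qquad
Y^h=\sum_{j<1/h}\Big(\sqrt\xi\,\beta^\top U_j\,\Delta B_j
-\tfrac12\xi\,(\beta^\top U_j)^2h\Big),
\]
where $\xi$ takes its value on the $j$th step. Both $K_L$ and $K_L'$ are bounded
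by $2^{CL}$. So $\|\beta^\top U_j-\sigma_0-\nu X_t\|_2\le C2^{-L}$ for $t$ in the
$j$th step, and $\|Y-Y^h\|_2\le C2^{-L}$. By the comparison of norms above, the
first $J$ cumulants of $Y$ and $Y^h$ differ by at most $(CJ)^{CJ}2^{-L}$. We
choose $L$, polynomial in $J$ and $k$, to make this smaller than $2^{-k-1}$.

\emph{Step 2. Doubling.} Consider a block of consecutive steps started from a
deterministic state $x$. Let $U'$ be its final state and $Y'$ its contribution
to $Y^h$. We claim that for small $u$,
\[
\log\E\big[e^{uY'+p^\top U'}\big]
=\mathsf g+\tfrac12x^\top\mathsf Rx+p^\top\mathsf Fx+\tfrac12p^\top\mathsf Qp,
\]
with coefficients analytic in $u$ and $\mathsf R=O(u)$. For a single step,
\[
\mathsf g=0,\quad \mathsf R=(u^2-u)\xi h\,\beta\beta^\top,\quad
\mathsf F=\mathsf D+u\rho\sqrt\xi\,h\,e\beta^\top,\quad \mathsf Q=h\,ee^\top .
\]
If block $2$ follows block $1$, put $\mathsf M=(I-\mathsf Q_1\mathsf R_2)^{-1}$.
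Integrating over the intermediate Gaussian state gives
\begin{align*}
\mathsf g&=\mathsf g_1+\mathsf g_2+\tfrac12\log\det\mathsf M,&
\mathsf R&=\mathsf R_1+\mathsf F_1^\top\mathsf R_2\mathsf M\mathsf F_1,\\
\mathsf F&=\mathsf F_2\mathsf M\mathsf F_1,&
\mathsf Q&=\mathsf Q_2+\mathsf F_2\mathsf M\mathsf Q_1\mathsf F_2^\top .
\end{align*}
This proves the claim. Each bucket needs $C_1L$ doublings, and $n-1$ further
compositions join the buckets. We work with power series modulo $u^{J+1}$. The
cumulants of $Y^h$ are read from $\mathsf g+\frac12U_0^\top\mathsf RU_0$.

\emph{Step 3. Rounding.} For $|x|\le2$, the variables $Y'$ and $U'$ of any block
have $L^2$ norm at most $2^{CL}$. Their joint cumulants of order at most $J+2$
are thus bounded by $(J2^{L})^{CJ}$. By polarization, so are the exact
coefficients of $\mathsf g,\mathsf R,\mathsf F,\mathsf Q$. Since
$\mathsf R_2=O(u)$, the truncated $\mathsf M$ and $\log\det\mathsf M$ are given by
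$J$ terms of their series in $\mathsf Q_1\mathsf R_2$. One composition is
therefore a polynomial map of degree $O(J)$, whose Lipschitz constant within
distance one of the exact data is $2^{\mathrm{poly}(J,L)}$. There are
polynomially many compositions, so polynomially many working digits suffice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:easy}]
Diagonalizing the second chaos gives
$Y=\E Y+\sum_j(\beta_jg_j+\mu_j(g_j^2-1))$, with independent standard normal
$g_j$ and $\sum_j(\beta_j^2+2\mu_j^2)\le C$. Since $\E e^Y\le1$, we have
$2\mu_j<1$. Hence $\Lambda=\log\varphi$ extends holomorphically to the plane slit
along $(-\infty,-c]$ and $[1,\infty)$, and
\[
\Lambda''(u)=\sum_j\Big(\frac{\beta_j^2}{(1-2\mu_ju)^3}
+\frac{2\mu_j^2}{(1-2\mu_ju)^2}\Big).
\]
If $d$ is the distance from $u$ to the slits, then $|1-2\mu_ju|\ge d/(d+|u|)$.
Consider the path $0\to\frac12\to\frac12+i\omega$. On the disc of radius
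$c(1+|\Im z|)$ about any point $z$ of this path, we get $|\Lambda''|\le C$ and so
$|\Lambda|\le C(1+k^2)$. The path is covered by a chain of $O(\log(k+1))$ discs
as in Lemma~\ref{L:chain}. Near the origin, $\Lambda$ is computed from its
geometrically convergent Taylor series by Lemma~\ref{L:cum}.
Lemma~\ref{L:chain} then gives $\Lambda(\frac12+i\omega)$ in polynomial time. Its
real part is nonpositive, so exponentiation costs $O(1)$ digits.
\end{proof}

\section{Nonlinear volatility: a monodromy approach}\label{S:hard}

The main result of the paper is the following.

\begin{theorem}\label{T:hard}
Let $H\ne1/2$ and let $\sigma$ be admissible. Suppose that
$\partial_2^3(\sigma^2)$ is not identically zero near the origin. Then
\textsc{Transform} is $\SP$-hard, even when restricted to $\omega=0$.
\end{theorem}

No computability assumption on $\sigma$ or $\rho$ is needed. We first write the
permanent as a formal Gaussian moment. We then describe the moments that an
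oracle for $\varphi(1/2)$ provides. Finally we braid the latter into the former.

\subsection{A Gaussian moment that counts matchings}

Let $M$ be a $0$--$1$ matrix indexed by $\mathbb Z_s\times\mathbb Z_s$, $s\ge2$.
Put $r=3s$ and $m=2r$. A \emph{label} is a pair
$e=(j,l)\in\mathbb Z_r\times\{0,1,2\}$, and its \emph{colour} is $(j\bmod3,l)$.
The \emph{right triples} are $\{(j,0),(j,1),(j,2)\}$ for $j\in\mathbb Z_r$. The
\emph{left triples} are
\begin{align}
&\{(3i,1),(3i+1,1),(3i+2,1)\},\quad\{(3i+1,2),(3i+2,2),(3i+3,2)\},
&&i\in\mathbb Z_s,\label{rigid}\\
&\{(3i,0),(3i'+1,0),(3i'+2,0)\},&&M_{ii'}=1.\label{load}
\end{align}
The three labels of any triple have different colours. A left triple and a right
triple share at most one label.

Let $\zeta_e,\zeta'_e$ be formal Gaussian variables with
$\mathsf E[\zeta_e\zeta'_e]=\gamma$ and all other covariances zero. Set
$p=\sum_{\mu\text{ left}}\prod_{e\in\mu}\zeta_e$ and
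$p'=\sum_{\mu\text{ right}}\prod_{e\in\mu}\zeta'_e$.

\begin{lemma}\label{L:per}
For scalars $F,F'$, we have
$\mathsf E[(Fp+F'p')^m]=m!\,\gamma^{3r}(FF')^r\per M$.
\end{lemma}

\begin{proof}
A monomial has zero expectation unless $\zeta_e$ and $\zeta'_e$ have equal
exponents for every $e$. So only the term $\binom mr(FF')^rp^rp'^r$ contributes.
Suppose a contributing monomial uses the $j$th right triple $n_j$ times. Each
label $(j,1)$ or $(j,2)$ lies in exactly one left triple. By \eqref{rigid},
$n_{3i}=n_{3i+1}=n_{3i+2}=n_{3i+3}$ for all $i$. Since $\sum_jn_j=r$, every $n_j$
equals one. Each triple \eqref{rigid} is therefore used once, and the triples
\eqref{load} that are used cover every label $(j,0)$ once. Such covers are the
perfect matchings of $M$. Each one contributes $(r!)^2\gamma^{3r}$.
\end{proof}

Let $V$ be the set of pairs $v=(\mu,E)$, where $\mu$ is a triple and
$E\subset\mu$. Put $N=|V|=O(s^2)$ and $w_v=(-1)^{3-|E|}$. We call $v$ left or
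right according to $\mu$. For $v=(\mu,E)$ and $v'=(\mu',E')$ on opposite sides,
let $\chi_{vv'}=|E\cap E'|\in\{0,1\}$. On the same side, let $\chi_{vv'}=0$.

\subsection{From the transform to moments at chosen dates}

The reduction has a large integer parameter $J$, chosen at the very end. Fix an
integer $a$ with $a\min(H,1/2)\ge20$, and put
\[
\varepsilon=J^{-a},\qquad\tau=\varepsilon^H,\qquad\text{so that}\quad
\tau,\sqrt\varepsilon\le J^{-20}.
\]
Fix a rational $\psi_*>0$ with $\underline\xi<\psi_*^2<\overline\xi$. All our
curves equal $\psi_*^2$ after time $\varepsilon$. That part of the curve enters
through the weight
\[
G=e^{Y_*/2},\qquad
Y_*=\psi_*\int_\varepsilon^1\sigma(t^H,X_t)\,dB_t
-\frac{\psi_*^2}2\int_\varepsilon^1\sigma(t^H,X_t)^2dt .
\]
We have $\|G\|_2\le1$ and $\E|Y_*|\le C$. We rescale time by setting
$\hat X_x=X_{\varepsilon x}/\tau$ and $\hat B_x=B_{\varepsilon x}/\sqrt\varepsilon$,
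and likewise $\hat W,\hat W^\perp$. With $\sigma_J$ the Taylor polynomial of
$\sigma$ of total degree $J$ at the origin, put
\[
g(x,y)=\sigma_J(\tau x^H,\tau y),\qquad f=g^2 .
\]

The covariance of $\hat X$ has the form
\begin{equation}\label{cov}
\Sigma(x,x')=A(x,x')-c_H|x-x'|^{2H},\qquad c_H>0,
\end{equation}
with $A$ symmetric and holomorphic on $\{\Re x>0,\ \Re x'>0\}$. Indeed, adding
to $\hat X$ an independent process $\int_0^\infty(K(x+y)-K(y))\,dW'_y$ gives a
multiple of fractional Brownian motion \citep{MVN}. The added process is
holomorphic in $x$ with values in $L^2$.

Let $\D=\{|z-\frac14|<\frac18\}$ and $\mathbb I=[\frac14,\frac14+\frac1{50}]$. A
\emph{configuration} is a point $x\in\mathbb I^V$ with distinct coordinates. For
any $x\in\mathbb I^V$ we write $\Sigma(x)$ for the matrix $(\Sigma(x_v,x_{v'}))$.

We consider quantities that depend on $J$, on $M$ and on a list of rational
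numbers in $[0,1]$. The \emph{size} of the data is $s$ plus the least common
denominator of the list. Note that we count the denominator itself, not its
number of digits.

\begin{definition}
Such a quantity is \emph{accessible} if there are a polynomial $\mathfrak p$ and
an algorithm with an oracle for $\varphi(1/2)$ having the following property.
Given the data, $k$, and any $J\ge\mathfrak p(\text{size}+k)$, the algorithm
returns the quantity within $2^{-k}$ in time polynomial in $J$.
\end{definition}

Suppose that a quantity can be computed in polynomial time from polynomially many
values of an accessible one. Suppose also that the sizes and precisions of these
values are polynomially bounded, independently of $J$. Then it is accessible too.
We use this closure property a bounded number of times.

\begin{proposition}\label{P:Phi}
For $J\ge\max(m,C)$ there is a function $\Phi(x,\Gamma)$, holomorphic in
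$x\in\D^V$ and polynomial in the complex symmetric $V\times V$ matrix $\Gamma$,
with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If the entries of $\Gamma$ are bounded by a constant, then
$|\Phi(x,\Gamma)|\le(CmN^2)^m$, uniformly in $J$.
\item Let $x\in\mathbb I^V$ and let $(\eta_v)$ be formal Gaussian variables with
covariance $\Gamma'$. Then
\[
\Phi(x,\Sigma(x)+\Gamma')=\E\Big[G\;\mathsf E\Big[\Big(\sum_vw_v\,
f(x_v,\hat X_{x_v}+\eta_v)\Big)^m\Big]\Big].
\]
\item $\Phi(x,\Sigma(x))$ is accessible on rational configurations $x$.
\end{enumerate}
\end{proposition}

The proof is given in Appendix~\ref{A:Phi}.

\subsection{Braiding the dates}

Put $q=e^{2\pi iH}$. Since $H\ne1/2$, we have $q^2\ne1$. For a symmetric integer
matrix $\theta$ and $x\in\mathbb I^V$, define
\[
\Phi_\theta(x)=\Phi(x,\Gamma),\qquad
\Gamma_{vv'}=A(x_v,x_{v'})-c_H\,q^{\theta_{vv'}}|x_v-x_{v'}|^{2H}.
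\]
A configuration induces an order on $V$. For two orders $\pi,\pi'$, let
$\Inv(\pi,\pi')$ be the symmetric $0$--$1$ matrix marking the pairs on which they
disagree. Below, all orders and matrices $\theta$ are computed from $M$ in
polynomial time.

\begin{lemma}\label{L:move}
If $\Phi_\theta$ is accessible on configurations of order $\pi$, then, for either
sign, $\Phi_{\theta\pm\Inv(\pi,\pi')}$ is accessible on configurations of order
$\pi'$.
\end{lemma}

\begin{proof}
Let $x'$ be a rational configuration of order $\pi'$. Let $x$ be the configuration
of order $\pi$ with coordinates $\frac14+j/(50N)$, $1\le j\le N$. Let $n_0\ge3$ be
the least common denominator of both. Put $x(z)=x+z(x'-x)$, which lies in $\D^V$
for $|z|<3$.

For each pair with $x_v>x_{v'}$, the function $d_{vv'}(z)=x_v(z)-x_{v'}(z)$ is
affine with real coefficients. Its slope is less than one in modulus, and its
values at $0$ and $1$ are at least $1/n_0$ in modulus. So it has no zero in the
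simply connected domain
\[
\mathcal O=\{|z|<3,\ \Im z>0\}\cup\{|z|<1/n_0\}\cup\{|z-1|<1/n_0\}.
\]
Let $d_{vv'}^{2H}$ be the branch on $\mathcal O$ that is positive at $0$. Define
$F(z)=\Phi(x(z),\Gamma(z))$, where
\[
\Gamma_{vv'}(z)=A(x_v(z),x_{v'}(z))-c_Hq^{\theta_{vv'}}d_{vv'}(z)^{2H}
\]
for such pairs and $\Gamma_{vv}(z)=A(x_v(z),x_v(z))$. By
Proposition~\ref{P:Phi}(i), $F$ is holomorphic on $\mathcal O$ and bounded by
$(CmN^2)^m$. For $0\le z<1/n_0$, the configuration $x(z)$ has order $\pi$ and
$F(z)=\Phi_\theta(x(z))$.

If $d_{vv'}(1)>0$, the argument of $d_{vv'}$ is zero at $z=1$. If $d_{vv'}(1)<0$,
the slope is negative, so $d_{vv'}$ maps the upper half-plane to the lower one.
Its argument at $z=1$ is then $-\pi$, which multiplies the power by $q^{-1}$.
Hence $F(1)=\Phi_{\theta-\Inv(\pi,\pi')}(x')$.

Follow the path $0\to i\to1+i\to1$. About each of its points $z$, the closed disc
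of radius $(\Im z+1/n_0)/4$ lies in $\mathcal O$. Steps of one twentieth of this
radius, shortened at the corners, reach $1$ after $O(\log n_0)$ steps.
Lemma~\ref{L:chain} therefore computes $F(1)$ from polynomially many values of
$F$ on $[0,1/(80n_0)]$. Their precision, and the denominators of the nodes, are
polynomially bounded independently of $J$. This proves the claim for the minus
sign. The mirror image of $\mathcal O$ gives the plus sign.
\end{proof}

Fix an order $\pi_0$ in which all left elements precede all right elements.

\begin{lemma}\label{L:twist}
$\Phi_{2\chi}$ is accessible on configurations of order $\pi_0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{P:Phi}(iii), $\Phi_0$ is accessible. Fix one of the nine
colours. For each label $e$ of that colour, let $L_e$ and $R_e$ be the sets of
left and of right elements $(\mu,E)$ with $e\in E$. These sets are pairwise
disjoint, because a triple has at most one label of each colour.

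Choose an order $\pi'$ in which each $L_e\cup R_e$ is an interval, with $L_e$
before $R_e$. Let $\pi''$ be obtained by exchanging the blocks $L_e$ and $R_e$ for
every such $e$, keeping their internal orders. Apply Lemma~\ref{L:move} along
\[
\pi_0\xrightarrow{\;-\;}\pi'\xrightarrow{\;+\;}\pi''
\xrightarrow{\;+\;}\pi'\xrightarrow{\;+\;}\pi_0 .
\]
The first and last moves cancel. The net effect is to add $2$ to $\theta$ on the
pairs in $\bigcup_eL_e\times R_e$. Repeating this for the nine colours adds
$2\chi$, in $36$ moves.
\end{proof}

Next we merge all left dates at one point and all right dates at another. For
$0<\ell\le1/100$, let $x^\ell_v=\frac14$ if $v$ is left and
$x^\ell_v=\frac14+\ell$ if $v$ is right. Let $F_J$ denote the random variable
$\partial_y^3f(\frac14,\hat X_{1/4})$, and put
\[
\kappa_J=m!\,\big(c_H(1-q^2)\big)^{3r}\,\E[G\,F_J^m].
\]
This number depends on $M$ only through $s$.

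\begin{lemma}\label{L:merge}
The quantity $\kappa_J\per M$ is accessible.
\end{lemma}

\begin{proof}
\emph{Step 1. Merging each side.} Let $j(v)$ be the rank of $v$ in $\pi_0$ and put
$x_v(t)=x^\ell_v+t^bj(v)/N$. For $0<t<\ell/2$ this is a configuration of order
$\pi_0$. On the same side, $|x_v(t)-x_{v'}(t)|^{2H}$ is a constant times
$t^{2Hb}$. Across the two sides, the difference has positive real part for all
complex $|t|<\ell/2$. So $t\mapsto\Phi_{2\chi}(x(t))$ extends holomorphically to
that disc, with the bound of Proposition~\ref{P:Phi}(i). By
Lemmas~\ref{L:twist} and~\ref{L:int}(ii), its value $\Phi_{2\chi}(x^\ell)$ at
$t=0$ is accessible for rational $\ell$.

\emph{Step 2. The leading term in $\ell$.} Since $\chi_{vv'}\in\{0,1\}$, the
matrix defining $\Phi_{2\chi}(x^\ell)$ is
\[
\Sigma(x^\ell)+\gamma\chi,\qquad\gamma=c_H(1-q^2)\,\ell^{2H}.
\]
Now $\gamma\chi$ is the covariance of the variables
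$\eta_{(\mu,E)}=\sum_{e\in E}\zeta_e$ on the left and
$\eta_{(\mu,E)}=\sum_{e\in E}\zeta'_e$ on the right. The signs $w_v$ produce a
third difference:
\[
\sum_{E\subset\mu}(-1)^{3-|E|}f\Big(x,y+\sum_{e\in E}\zeta_e\Big)
=\partial_y^3f(x,y)\prod_{e\in\mu}\zeta_e+(\text{terms of degree at least $4$ in }\zeta).
\]
A term of degree $D$ in $(\zeta,\zeta')$ has formal expectation
$O(\gamma^{D/2})$. Proposition~\ref{P:Phi}(ii) and Lemma~\ref{L:per} therefore
give, for fixed $J$ and $M$,
\[
\Phi_{2\chi}(x^\ell)=\ell^{6Hr}\big(\kappa_J\per M+o(1)\big),\qquad\ell\downarrow0 .
\]
Put $\ell=t^b$. The left side extends holomorphically to $|t|<1/100$, again with
the bound of Proposition~\ref{P:Phi}(i). Its Taylor coefficient of order $6Hbr$
is $\kappa_J\per M$. This is accessible by Step 1 and Lemma~\ref{L:int}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:hard}]
We first bound $\kappa_J$ from below. Let $P_d$, of degree $d$, be the lowest
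nonzero homogeneous part of $\partial_2^3(\sigma^2)$. Choose a compact interval
of positive length on which $P_d(4^{-H},\cdot)$ has no zero. Let $\mathcal E$ be
the event that $\hat X_{1/4}$ lies in it. Its probability is positive and does not
depend on $J$. On $\mathcal E$, for large $J$,
\[
|F_J|=\tau^{d+3}\big|P_d(4^{-H},\hat X_{1/4})+O(\tau)\big|\ge c\,\tau^{d+3}.
\]
Jensen's inequality gives
$\E[G\mathbf 1_{\mathcal E}]\ge\mathbb P(\mathcal E)
\exp(-\E|Y_*|/(2\mathbb P(\mathcal E)))\ge c$. Since $G>0$, $m$ is even and
$q^2\ne1$, it follows that $|\kappa_J|\ge J^{-Cs}$.

Apply Lemma~\ref{L:merge} to $M$ and to the $s\times s$ identity matrix, with the
same $J\ge s$ and with $k=\lceil C_2s\log J\rceil$. We have $\per M\le J^s$. So if
the constant $C_2$ is large, the ratio of the two outputs is within $1/3$ of the
integer $\per M$. The requirement that $J$ exceed a fixed polynomial in $s+k$
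holds for $J=s^{C_3}$, with $C_3$ a large constant. We have computed $\per M$ in
polynomial time with the oracle. The theorem follows from \citet{Val}.
\end{proof}

\section{Consequences for option pricing}

We transfer the two theorems to put prices, using the Fourier representation of
\citet{Lewis}.

\begin{proposition}\label{P:put}
For every admissible $\sigma$, each of \textsc{Transform} and \textsc{Put}
reduces to the other in polynomial time.
\end{proposition}

\begin{proof}
Let
$\mu(x)=e^{x/2}-e^{-x/2}P(x)=e^{-x/2}\E[\min(S_1,e^x)]=\E[e^{Y/2}e^{-|x-Y|/2}]$.
Since $\E S_1\le1$,
\[
0\le\mu(x)\le e^{-|x|/2},\qquad
\hat\mu(\omega):=\int_\R e^{i\omega x}\mu(x)\,dx
=\frac{\varphi(\frac12+i\omega)}{\omega^2+\frac14}.
\]
Let $I=\int_0^1\xi(t)\sigma(t^H,X_t)^2dt$. Given $W$, the variable $Y$ is Gaussian
with variance $\bar\rho^2I$. By Cauchy--Schwarz,
$|\varphi(\frac12+i\omega)|^2\le\E[e^{-\bar\rho^2\omega^2I}]$. As
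$\sigma(0,0)\ne0$, for small $t$ we have $I\ge ct$ on the event
$\{\sup_{[0,t]}|X|\le c\}$. By self-similarity and Fernique's theorem, the
complement of this event has probability at most $C\exp(-ct^{-2H})$. Taking
$t=1/|\omega|$ yields $|\hat\mu(\omega)|\le C\exp(-c|\omega|^H)$, uniformly in the
curve. Poisson summation gives, for $\Delta>0$,
\[
\Delta\sum_{l\in\mathbb Z}e^{i\omega l\Delta}\mu(l\Delta)
=\sum_{l\in\mathbb Z}\hat\mu\Big(\omega+\frac{2\pi l}\Delta\Big),\qquad
\frac\Delta{2\pi}\sum_{l\in\mathbb Z}e^{-ixl\Delta}\hat\mu(l\Delta)
=\sum_{l\in\mathbb Z}\mu\Big(x+\frac{2\pi l}\Delta\Big).
\]
Take $1/\Delta$ to be a large enough polynomial in $k$. On the right, the terms
$l\ne0$ then sum to less than $2^{-4k}$. On the left, polynomially many terms give
the same accuracy. So each of $\mu$ and $\hat\mu$ is computed from polynomially
many values of the other, at polynomial precision.
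\end{proof}

\begin{corollary}[Dichotomy]\label{C:dich}
Let $H\ne1/2$. Suppose that $\sigma$ is admissible, depends only on $y_2$, and is
the restriction of an entire function.
\begin{enumerate}[label=(\roman*)]
\item If $\sigma$ is affine, and its coefficients and $\rho$ are computable, then
\textsc{Transform} and \textsc{Put} are solvable in polynomial time.
\item If $\sigma$ is not affine, then both problems are $\SP$-hard.
\end{enumerate}
\end{corollary}

\begin{proof}
If $(\sigma^2)'''$ vanishes near zero, then $\sigma^2$ is a polynomial of degree at
most two on $\C$. So $|\sigma(z)|\le C(1+|z|)$, and $\sigma$ is affine by
Liouville's theorem. Now apply Theorems~\ref{T:easy} and~\ref{T:hard} and
Proposition~\ref{P:put}.
\end{proof}

\begin{corollary}\label{C:rB}
Let $H\ne1/2$. Both problems are $\SP$-hard in the rough Bergomi model with
$\eta\ne0$, and in every Gaussian polynomial model with $\deg p\ge2$ and
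$p(0)\ne0$.
\end{corollary}

\begin{proof}
In each case $\partial_2^3(\sigma^2)$ is not identically zero near the origin.
\end{proof}

\begin{remark}
Unless $\mathrm{FP}=\SP$, Corollary~\ref{C:rB} excludes every representation of
the transform in these models that can be evaluated in time polynomial in the
input. This includes any determinant formula whose matrices have polynomial size
and can be built in polynomial time. Unlimited precomputation does not help.
Suppose Boolean circuits of polynomial size solved \textsc{Put}, for instance
ReLU networks described by polynomially many bits. Then
$\mathrm{NP}\subset\mathrm{P/poly}$, and the polynomial hierarchy would collapse
\citep{KL}.
\end{remark}

\begin{remark}
Markovian approximation does not remove the obstruction. In the rough Bergomi
model, replace $K$ by the kernel $K_L$ of Lemma~\ref{L:exp}, and normalize the
exponential by the new variance. This changes $Y$ by at most $C2^{-L}$ in $L^1$,
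and hence $P(x)$ by at most $Ce^x2^{-L}$. So \textsc{Put} is also $\SP$-hard in the
multi-factor Bergomi model, when the weights and speeds of the factors belong to
the input.
\end{remark}

\appendix

\section{Interpolation and analytic continuation}

\begin{lemma}\label{L:int}
\begin{enumerate}[label=(\roman*)]
\item Let $h>0$, and let $P$ be a polynomial of degree at most $D$ with
$|P(lh)-y_l|\le\epsilon$ for $l=1,\dots,D+1$. Then the $j$th coefficients of $P$ and
of the polynomial interpolating the $y_l$ differ by at most
$8^{D+1}h^{-j}\epsilon$.
\item Let $1/R$ be a positive integer, and let $F$ be holomorphic and bounded by
$2^\beta$ on $|t|<R$. Its $j$th Taylor coefficient can be computed within $2^{-k}$
from approximate values of $F(lh)$, $l=1,\dots,D+1$, where $h=R/(32(D+1))$. The
number $D$, the precision and the running time are polynomial in $j,k,\beta$ and
$1/R$.
\end{enumerate}
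\end{lemma}

\begin{proof}
For (i), rescale to $h=1$. The coefficients of the $l$th Lagrange polynomial are at
most $(D+2)!/((l-1)!(D+1-l)!)$. These bounds sum to
$(D+1)(D+2)2^D\le8^{D+1}$. For (ii), at the nodes $F$ is within
$2^{\beta+1}32^{-(D+1)}$ of its Taylor polynomial of degree $D$. By (i), exact data
give an error of at most $2^{\beta+1}4^{-(D+1)}(32(D+1)/R)^j$. This is below
$2^{-k-1}$ for a polynomially large $D\ge j$. Errors in the data are also
controlled by (i).
\end{proof}

\begin{lemma}\label{L:chain}
Let $z_0,\dots,z_L\in\mathbb Q+i\mathbb Q$, and let $r_0,\dots,r_L$ be positive
rationals with $|z_{j+1}-z_j|\le r_j$ and $r_{j+1}\le2r_j$. Let $F$ be holomorphic
and bounded by $2^\beta$ on a neighbourhood of the union of the discs
$|z-z_j|\le20r_j$, where $\beta\ge1$ is an integer. Then $F(z_L)$ can be computed
within $2^{-k}$ from approximate values of $F(z_0+lr_0/D)$, $l=0,\dots,D$. Both $D$
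and the precision are at most $C^{L+1}(k+\beta)$. The running time is polynomial
in this bound and in the bit size of the chain.
\end{lemma}

\begin{proof}
Interpolate $F$ at the nodes $z_j+lr_j/D$, $l=0,\dots,D$. For $|z-z_j|\le3r_j$,
Hermite's remainder formula on the circle of radius $20r_j$ bounds the error by
\[
2^\beta\cdot\tfrac{20}{17}\big(\tfrac4{19}\big)^{D+1}\le2^{\beta-2D}.
\]
On the same disc, the moduli of the Lagrange polynomials sum to at most
\[
(4D)^D\sum_{l=0}^D\frac1{l!(D-l)!}=\frac{(8D)^D}{D!}\le2^{5D}.
\]
So $k'$ digits on this disc are obtained from $D=k'+\beta$ and $6k'+5\beta+2$ digits
at the nodes. The disc contains all the nodes attached to $z_{j+1}$, and a single
interpolant serves for all of them. Now iterate backwards from $j=L$.
\end{proof}

\section{Proof of Proposition~\ref{P:Phi}}\label{A:Phi}

We keep the notation of Section~\ref{S:hard} and let the Brownian motions run on
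$[0,\infty)$. The weight $G$ is measurable with respect to the $\sigma$-field
$\Gc$ generated by $\hat X_t$ and $\hat B_t-\hat B_1$, $t\ge1$. We first show that
$\Gc$ depends on the early noise only through a holomorphic process.

\begin{lemma}\label{L:R}
There is a process $R(z)$, $|z|\le1/2$, in the complexified Gaussian space of
$(\hat W,\hat W^\perp)$, holomorphic in $L^2$ and with $\|R(z)\|_2\le C$, having
the following property. Put
\[
\tilde R(x)=x^\alpha\int_0^1K(1-y)R(xy)\,dy .
\]
For $0<x<1/2$, the variables $\hat X_x$ and $\hat B_x$ have the same conditional
expectations given $\Gc$ as $\tilde R(x)$ and $\rho\int_0^xR(y)\,dy$, respectively.
\end{lemma}

\begin{proof}
Take a smooth $\vartheta$ with compact support in $(3/4,1)$ and integral one. Set
$r_z(y)=0$ for $y\le3/4$, and otherwise
\[
r_z(y)=\frac1{\Gamma(\alpha)\Gamma(3-\alpha)(y-z)}
\int_{3/4}^y(y-t')^{2-\alpha}\,\partial_{t'}^2\big[\vartheta(t')(t'-z)^\alpha\big]\,dt' .
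\]
This function is bounded. Integrating by parts shows that it is
$O(y^{-\alpha-1})$ at infinity. Thus $z\mapsto r_z$ is holomorphic in
$L^2(0,\infty)$ near $|z|\le1/2$. We claim that
\begin{equation}\label{repro}
\int_0^tK(t-y)r_z(y)\,dy=K(t-z),\qquad t\ge1,\quad0\le z\le1/2 .
\end{equation}
For $0<\alpha<1$, integrate by parts twice and use Euler's integral
\[
\int_{t'}^t(t-y)^{\alpha-1}(y-t')^{-\alpha}\frac{dy}{y-z}
=\Gamma(\alpha)\Gamma(1-\alpha)(t-z)^{\alpha-1}(t'-z)^{-\alpha}.
\]
After dividing by $\sqrt{2H}$, both sides of \eqref{repro} are analytic in $\alpha$
on $0<\Re\alpha<3$. So \eqref{repro} holds for $\alpha\ge1$ too. Define
\[
R(z)=\int_0^\infty r_z\,d\hat W-\frac\rho{\bar\rho}\int_1^\infty r_z\,d\hat W^\perp .
\]
For $t\ge1$ and $0\le z\le1/2$, we have $\E[R(z)\hat X_t]=K(t-z)$ and
$\E[R(z)(\hat B_t-\hat B_1)]=0$. Since $\tilde R(x)=\int_0^xK(x-y)R(y)\,dy$, the
variables in the statement have equal covariances with all generators of $\Gc$.
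They are jointly Gaussian, so the lemma follows.
\end{proof}

We use three facts about Wick products $\wick{Z_1\cdots Z_j}$ of centred jointly
Gaussian variables \citep[Chapters 3 and 4]{Jan}. An ordinary product is the sum,
over partial pairings, of the covariances of the pairs times the Wick product of
the unpaired factors. Conditioning on $\Gc$ acts on a Wick product factor by
factor. Finally, $\|\wick{Z_1\cdots Z_j}\|_2\le\sqrt{j!}\prod_i\|Z_i\|_2$. Hence,
if $\E[Z_i|\Gc]=\E[Z_i'|\Gc]$ for all $i$,
\begin{equation}\label{wick}
\E[G\,Z_1\cdots Z_D]=\sum_{\pi}\ \prod_{\{i,j\}\in\pi}\E[Z_iZ_j]\ \cdot\
\E\Big[G\,\wick{\textstyle\prod_{i\text{ unpaired}}Z_i'}\Big],
\end{equation}
where $\pi$ runs over the partial pairings of $\{1,\dots,D\}$.

\begin{lemma}\label{L:bound}
Let $J\ge\max(m,C)$. Take a product of $2m$ factors $g(x_i,Z_i)$, with $|x_i|\le1$,
and of at most $2m$ further Gaussian factors. Expand it in monomials, and expand
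each monomial by the right side of \eqref{wick}. Allow arbitrary complex weights
in place of the covariances. If these weights and the norms $\|Z_i'\|_2$ are
bounded by a constant, the moduli of all the terms sum to at most $(Cm)^m$.
\end{lemma}

\begin{proof}
A monomial with $D'$ Gaussian factors contributes at most $(CD')^{D'/2}$. Indeed,
the pairings with $j$ unpaired factors number at most
$\binom{D'}jD'^{(D'-j)/2}$, and $\|G\|_2\le1$. By Cauchy's estimates, the terms of
total degree $D$ in the product of the Taylor polynomials have coefficients of
total modulus at most $C^m(C\tau)^D$. Here $D\le2mJ$ and $D'\le D+2m\le4J^2$. Since
$\tau\le J^{-20}$, the sum is at most
\[
\sum_{D\le2mJ}C^m(C\tau)^D\big(C(D+2m)\big)^{D/2+m}
\le C^m\sum_{D\ge0}2^{-D}(D+2m)^m\le(Cm)^m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Phi}]
\emph{Step 1. Definition of $\Phi$, and properties (i) and (ii).} Expand
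$(\sum_vw_vf(x_v,Z_v))^m$ in monomials in indeterminates $Z_v$. Replace each
monomial by the right side of \eqref{wick}, with weight $\Gamma_{vv'}$ for a pair
and with $Z'_v=\tilde R(x_v)$. Call the result $\Phi(x,\Gamma)$. It is holomorphic
by Lemma~\ref{L:R}, and Lemma~\ref{L:bound} gives (i). For $\Gamma'=0$, property
(ii) is \eqref{wick}. In general, split the weight of each pair into its
$\Sigma(x)$ part and its $\Gamma'$ part. The pairs of the second kind produce
Wick's rule for $\eta$.

\emph{Step 2. Thin cells.} Let $x$ be a rational configuration, let $d_0$ be the
least gap between its coordinates, and let $0<\delta<d_0/2$. We call
$[x_v,x_v+\delta]$ the cell of $v$. With $\sqrt{w_v}\in\{1,i\}$, set
\[
\mathcal N=\delta^{-1/2}\sum_v\sqrt{w_v}\int_{x_v}^{x_v+\delta}g(y,\hat X_y)\,d\hat B_y,
\qquad
\mathcal I=\delta^{-1}\sum_vw_v\int_{x_v}^{x_v+\delta}f(y,\hat X_y)\,dy .
\]
Let $Q(x,\delta)$ be the coefficient of $\lambda^{2m}$ in the formal series
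$\E[G\exp(\lambda\mathcal N/2-\lambda^2\mathcal I/4)]$. We show that $Q$ is
accessible for rational $\delta$.

Let $\mathbf 1_\pm$ be the indicator of the union of the cells with $w_v=\pm1$. For
$z=(z_0,z_1,z_2)$, put $\psi_z=\psi_*(1+z_0)+z_1\mathbf 1_++z_2\mathbf 1_-$ and
\[
Y_z=\sqrt\varepsilon\int_0^1\psi_z(y)\,\sigma(\tau y^H,\tau\hat X_y)\,d\hat B_y
-\frac\varepsilon2\int_0^1\psi_z(y)^2\sigma(\tau y^H,\tau\hat X_y)^2\,dy .
\]
Consider the curve equal to $\psi_z(t/\varepsilon)^2$ up to time $\varepsilon$ and
to $\psi_*^2$ afterwards. For $z\in[0,c_0]^3$, with $c_0$ a small rational
constant, it lies in the band. For this curve $\varphi(1/2)=\E[Ge^{Y_z/2}]$. If the
size of $(x,\delta)$ is at most $J$, the curve is constant on the buckets of a
uniform grid with $n\le J^{a+1}$. So it is a valid oracle query when $z$ is
rational.

Let $\tilde Y_z$ be $Y_z$ with $\sigma_J$ in place of $\sigma$, and set
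\[
\mathcal P(z)=\E\Big[G\sum_{j\le J}\frac{(\tilde Y_z/2)^j}{j!}\Big].
\]
This is a polynomial of degree at most $2J$ in each variable. Admissibility gives
$|\sigma(y)-\sigma_J(y)|\le(C|y|)^{J+1}e^{C|y|}$ on $[0,1]\times\R$. Use Cauchy's
estimates for small $|y|$, and bound the two terms separately otherwise. At the
point $(\tau y^H,\tau\hat X_y)$, the difference $\sigma-\sigma_J$ thus has
$L^{8J}$ norm at most $(CJ\tau)^{J+1}$, and $\sigma$ has $L^{8J}$ norm at most $C$.
The Burkholder--Davis--Gundy inequality, whose constant in $L^p$ is $O(\sqrt p)$,
then gives, for $z\in[0,c_0]^3$ and large $J$,
\[
\|Y_z\|_{4J}+\|\tilde Y_z\|_{4J}\le J^{-19},\qquad
\|Y_z-\tilde Y_z\|_{4J}\le J^{-18J}.
\]
The Taylor remainder of $e^{y/2}$ after degree $J$ is at most
$|y|^{J+1}(1+e^{y/2})$. Also $\|G\|_2\le1$ and $\|Ge^{Y_z/2}\|_2\le1$. H\"older's
inequality therefore yields
\[
\big|\E[Ge^{Y_z/2}]-\mathcal P(z)\big|\le J^{-17J}.
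\]
Query the oracle with accuracy $J^{-17J}$ on a product grid of mesh $c_0/(2J+1)$.
Apply Lemma~\ref{L:int}(i) in each of the three variables. Each application
multiplies the error by at most $J^{3J}$. So we obtain all coefficients of
$\mathcal P$ within $2J^{-8J}$. Finally,
\[
\tilde Y_{(-1,\lambda,i\lambda)}
=\lambda\sqrt{\varepsilon\delta}\,\mathcal N-\tfrac12\lambda^2\varepsilon\delta\,\mathcal I .
\]
For $J\ge2m$, the coefficient of $\lambda^{2m}$ in $\mathcal P(-1,\lambda,i\lambda)$
is thus $(\varepsilon\delta)^mQ(x,\delta)$. For $J\ge(a+1)m$ we have
$(\varepsilon\delta)^m\ge J^{-J}$. This gives $Q$ within $2^{-J}$ in time
polynomial in $J$.

\emph{Step 3. Shrinking the cells.} We have
\[
Q(x,\delta)=\sum_{j+2j'=2m}\frac{(1/2)^j(-1/4)^{j'}}{j!\,j'!}\,
\E[G\,\mathcal N^j\mathcal I^{j'}].
\]
Assign each integral to a cell, and write its variable as $x_v+\delta y$ with
$y\in[0,1]$. Apply \eqref{wick}, treating $d\hat B$ as white noise. The result is a
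finite sum of integrals over unit cubes. Besides the coefficients of $g$ and the
numbers $\sqrt{w_v}$, the factors are as follows.
\begin{enumerate}[label=(\alph*)]
\item A pair of $\hat X$ factors gives \eqref{cov}. Its singular part is
$\delta^{2H}|y-y'|^{2H}$ within a cell, and $(x_v-x_{v'}+\delta(y-y'))^{2H}$ for two
cells with $x_v>x_{v'}$.
\item A pair of $d\hat B$ factors must lie in the same cell. It identifies the two
integration variables and has weight one.
\item A factor $d\hat B$ at $(v,y)$ paired with $\hat X$ at $(v',y')$ gives
$\rho\delta^HK(y'-y)\mathbf 1_{y<y'}$ if $v=v'$. It gives
$\rho\delta^{1/2}K(x_{v'}-x_v+\delta(y'-y))$ if $x_{v'}>x_v$, and zero otherwise.
\item An unpaired $\hat X$ is replaced by $\tilde R(x_v+\delta y)$, and an unpaired
$d\hat B$ by $\rho\delta^{1/2}R(x_v+\delta y)$.
\end{enumerate}

To justify this expansion, replace $d\hat B_y$ by
$h^{-1}(\hat B_{y+h}-\hat B_y)\,dy$, so that \eqref{wick} applies literally. As
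$h\downarrow0$, the regularized integrals converge to the It\^o integrals in $L^2$,
by the stochastic Fubini theorem. They lie in a fixed finite sum of chaoses, so they
converge in every $L^p$. Regard the pairs (b) and (c) as edges between integration
variables. Each variable carries at most one $d\hat B$, and the pairs (c) point
strictly forward in time. So in every nonzero term these edges form a forest. We
may take the differences along its edges as integration variables. The regularized
kernels then converge in $L^1$ for (c) and form an approximate identity for (b).
The other factors are bounded and piecewise continuous, so the limit is as stated.

Now put $\delta=t^b$. Every factor extends holomorphically to $|t|<d_0/2$, because
$b/2$ and $Hb$ are integers. The singular factors $K(y'-y)$ lie on a forest, so they
integrate to at most $C^m$. All the other pair weights, and the norms in (d), are
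bounded by a constant. For the second case of (c), this uses $|\delta|\le d_0/2$. By
Lemma~\ref{L:bound}, $Q(x,t^b)$ is holomorphic on this disc and bounded by
$(CmN^2)^m$, uniformly in $J$.

At $t=0$, every term with a factor (c) or an unpaired $d\hat B$ vanishes. Let
$\Xi=\sum_vw_vf(x_v,\hat X_{x_v})$. Each pair (b) and each factor $\mathcal I$
becomes $\Xi$. The value at $t=0$ is therefore the coefficient of $\lambda^{2m}$ in
$\E[G\exp(\lambda^2\Xi/8-\lambda^2\Xi/4)]$, namely
\[
\frac{(-1/8)^m}{m!}\,\E[G\,\Xi^m]=\frac{(-1/8)^m}{m!}\,\Phi(x,\Sigma(x)).
\]
By Step 2 and Lemma~\ref{L:int}(ii), this value is accessible. This proves (iii).
\end{proof}

\end{document}
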